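\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\tw{\mathrm{tw}}
\newcommand\td{\mathrm{td}}

\title{Digraph Coloring and Distance to Acyclicity:\\ Short Hardness Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-\textsc{Digraph Coloring} problem asks whether $k$ acyclic sets suffice
to cover the vertices of a digraph. Harutyunyan, Lampis and Melissinos showed
that the problem stays hard on inputs that are nearly acyclic. In the undirected
sense, they proved that deciding $2$-colorability in time $\td^{o(\td)}n^{O(1)}$,
where $\td$ is the treedepth, would yield a subexponential algorithm for
\textsc{3-SAT}. In the directed sense, they proved NP-hardness for every $k\ge2$
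on digraphs with a feedback vertex set of size $k$, a feedback arc set of size
$k^2$, and maximum degree at most $4k-1$.

We give short, self-contained proofs of both theorems. They rest on a single
gadget, a directed cycle that expresses a disjunction of comparisons in a linear
order. For treedepth the simpler proof also gives more. The reduction takes
polynomial rather than subexponential time, and the bound holds even when the
parameter is the number of vertices one must delete to leave disjoint paths on
at most six vertices.
\end{abstract}

\section{Introduction}

A coloring of the vertices of a digraph is \emph{proper} if every color class is
acyclic, a notion due to Neumann-Lara~\cite{NL82}. Deciding whether a proper
coloring with $k$ colors exists is the $k$-\textsc{Digraph Coloring} problem.
Since one color is enough for a DAG, one may hope that inputs with little cyclic
structure are easy.

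Harutyunyan, Lampis and Melissinos~\cite{HLM} determined how far this hope is
justified. They gave an algorithm with running time $k^{\tw}(\tw!)n^{O(1)}$,
where $\tw$ is the treewidth of the underlying graph. Their main lower bound
explains the factorial: even for two colors, and even for the larger parameter
treedepth, a running time of $\td^{o(\td)}n^{O(1)}$ would put \textsc{3-SAT} in
subexponential time, contrary to the Exponential Time Hypothesis (ETH). For
directed measures they proved that NP-hardness begins at directed feedback
vertex set (DFVS) $k$ and at feedback arc set (FAS) $k^2$. The two lower bounds
are obtained there by separate constructions. Our aim is to derive both from one
elementary observation.

\paragraph{Our results:}
The observation is Lemma~\ref{lem:gadget}, in Section~\ref{sec:prelim}. Consider
a conjunction of clauses such as $(a<b)\lor(c<d)$, to be satisfied by a linear
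order. We turn each clause into a directed cycle with one vertex per comparison.
The resulting digraph is $2$-colorable exactly when a satisfying order exists.
It then remains to write \textsc{3-SAT} in terms of comparisons, which we do in
two ways.

First, in Section~\ref{sec:fvs}, we compare every literal with one fixed
element. This proves NP-hardness for DFVS $k$. In Section~\ref{sec:fas} we add
the bounds $k^2$ on the FAS and $4k-1$ on the degree. Here we keep the palette
gadget of~\cite{HLM}, but generate it by repeating a single rule, which removes
the case analysis from its verification.

Second, in Section~\ref{sec:tw}, we let the position of one element among about
$\sqrt n$ others store about $\frac12\log n$ Boolean variables. This proves the
treedepth theorem, our main target, and uses nothing but Lemma~\ref{lem:gadget}.
The proof in~\cite{HLM} maps assignments injectively to permutations, represents
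each clause by a ring of superpolynomially many independent sets joined through
connector vertices, and bounds the treedepth by halving these rings recursively.
None of these steps is needed here. Deleting $O(n/\log n)$ vertices from our
digraph leaves paths on at most six vertices, so the treedepth bound is
immediate, and the lower bound extends to vertex integrity and to undirected
feedback vertex set.

We do not revisit the algorithms of~\cite{HLM} or its result on oriented graphs.

\paragraph{Other related work:}
Hardness for bounded DFVS was first shown by Millani, Steiner and
Wiederrecht~\cite{MSW}, with the bound $k+4$. Lokshtanov, Marx and
Saurabh~\cite{LMS} developed the general approach to slightly superexponential
lower bounds, including the packing of logarithmically many variables into one
choice. Constraints on permutations were studied from this angle by Kim and
Gon\c{c}alves~\cite{KG}, and were used by Bonamy et al.~\cite{BKNPSW} for DFVS
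parameterized by treewidth.

Closest to Section~\ref{sec:tw} is the work of Casares, Pilipczuk, Pilipczuk,
Souza and Thejaswini~\cite{CPPST} on Rabin games. They call the satisfiability
problem for our ordering formulas \textsc{Permutation SAT}, and prove a lower
bound for it by a reduction from $k\times k$-\textsc{Clique}. The encoding of a
value by a position between two markers, and the clauses that forbid
combinations of positions, are taken from their proof. We apply them directly to
\textsc{3-SAT}, so that neither their theorem nor the hardness of
$k\times k$-\textsc{Clique} has to be assumed. From~\cite{HLM} we take the ideas
of storing information in the topological order of one color class and of
forcing a choice by a cycle in the other. What we add is the reduction of these
ideas to Lemma~\ref{lem:gadget}, which connects the two lines of work.

A refutation of the ETH was announced in 2026; see the discussions
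in~\cite{BDF,DL}. We neither use nor assess it. It would make any statement
ending in ``then the ETH is false'' true for an unrelated reason, so we prove
explicit reductions, whose content does not depend on the status of the
hypothesis. The statements of~\cite{HLM} follow from them.

\section{Definitions, Notation and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and take logarithms in base $2$. Digraphs have no
loops or parallel arcs, but may contain \emph{digons}, that is, pairs of
opposite arcs. A \emph{bi-directed clique} is a set of vertices pairwise joined
by digons. The degree of a vertex counts its incoming and its outgoing arcs.
Cycles and paths in digraphs are directed. A \emph{feedback vertex set} or
\emph{feedback arc set} is a set of vertices or arcs that meets every cycle. A
digraph is acyclic if and only if it has a \emph{topological ordering}, one in
which every arc points forward. It is \emph{$k$-colorable} if it has a proper
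coloring with $k$ colors.

The treedepth $\td(D)$ is that of the underlying graph. We need only the
following consequence of its definition: if every component of $D-S$ has at most
$c$ vertices, then $\td(D)\le |S|+c$. As in~\cite{HLM}, by the ETH~\cite{IPZ} we
mean the statement that \textsc{3-SAT} with $n$ variables and $m$ clauses has no
algorithm with running time $2^{o(n+m)}$.

An \emph{ordering formula} $\Phi$ over a finite set $W$ is a conjunction of
clauses
\[
 (a_1<b_1)\lor\dots\lor(a_r<b_r),\qquad r\ge1,\quad a_i,b_i\in W,\quad a_i\ne b_i.
\]
It is \emph{satisfiable} if some linear order $\prec$ of $W$ makes at least one
comparison in every clause true.

We associate with $\Phi$ a digraph $D(\Phi)$. Start with the vertex set $W$ and
one more vertex $u$, joined by a digon to each element of $W$. For every clause,
written as above, add new \emph{comparison vertices} $s_1,\dots,s_r$ and the arcs
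\[
 u\to s_1\to\dots\to s_r\to u
 \qquad\text{and}\qquad
 a_i\to s_i\to b_i\quad(i\in[r]).
\]
We call $u\to s_1\to\dots\to s_r\to u$ a \emph{clause cycle} and
$s_1\to\dots\to s_r$ a \emph{clause path}; see Figure~\ref{fig:gadget}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  v/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[v] (u) at (6,2.5) {$u$};
\foreach \i in {1,2,3}{
  \node[v] (s\i) at (3*\i,1.3) {$s_{\i}$};
  \node[v] (a\i) at (3*\i-0.7,0) {$a_{\i}$};
  \node[v] (b\i) at (3*\i+0.7,0) {$b_{\i}$};
  \draw[->] (a\i)--(s\i);
  \draw[->] (s\i)--(b\i);
}
\draw[->] (u)--(s1);
\draw[->] (s1)--(s2);
\draw[->] (s2)--(s3);
\draw[->] (s3)--(u);
\end{tikzpicture}
\caption{A clause with three comparisons. The bottom vertices belong to $W$ and
need not be distinct. Their digons with $u$ are not drawn.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
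$D(\Phi)$ is $2$-colorable if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Take a proper $2$-coloring in which $u$ has color $2$. The digons force color
$1$ on $W$. Order $W$ according to a topological ordering of color class $1$.
Every clause cycle has a vertex $s_i$ of color $1$, and the path
$a_i\to s_i\to b_i$ then places $a_i$ before $b_i$. Hence the order satisfies
$\Phi$.

Conversely, let $\prec$ satisfy $\Phi$, and choose exactly one true comparison
in each clause. Give color $1$ to $W$ and to the vertices of the chosen
comparisons, and color $2$ to all other vertices. The only cycles of $D(\Phi)-W$
are the clause cycles. Each contains a chosen vertex, so color class $2$ is
acyclic. Both $W$ and the set of chosen vertices are independent, so a cycle of
color $1$ would alternate between them. This is impossible, because $a\prec b$
for every path $a\to s\to b$ with $a,b\in W$ and $s$ chosen.
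\end{proof}

\section{Bounded Feedback Vertex Set}\label{sec:fvs}

In our first application of Lemma~\ref{lem:gadget}, a literal counts as true
when it comes after a fixed element $z$. We also record some properties of the
construction for use in the next section.

\begin{theorem}\label{thm:fvs}
Fix $k\ge2$. From a \textsc{3-SAT} formula $\phi$ with $n$ variables and $m$
clauses one can compute in polynomial time a digraph $D$ with $O(n+m)$ vertices
that is $k$-colorable if and only if $\phi$ is satisfiable. Moreover, $D$ has a
feedback vertex set $F$ that is a bi-directed clique of size $k$, and all
vertices outside $F$ have degree at most $2k+1$.
\end{theorem}

\begin{proof}
We may assume that each literal occurs at most twice. To achieve this by the
standard method~\cite{Tovey}, replace the $r\ge2$ occurrences of a variable by
new variables $x_1,\dots,x_r$ and add the clauses $(\neg x_i\lor x_{i+1})$, with
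indices modulo $r$. The size of the formula grows by a constant factor.

Let $W$ consist of all literals and an element $z$. The formula $\Phi$ has
\begin{enumerate}
\item[(i)] the clause $(z<\ell_1)\lor\dots\lor(z<\ell_r)$ for each clause
$\ell_1\lor\dots\lor\ell_r$ of $\phi$;
\item[(ii)] the clause $(x<z)\lor(\neg x<z)$ for each variable $x$.
\end{enumerate}
An order satisfies $\Phi$ exactly when the set of literals after $z$ meets every
clause of $\phi$ and contains no complementary pair. Such a set of literals
exists exactly when $\phi$ is satisfiable. By Lemma~\ref{lem:gadget}, this is
equivalent to $D(\Phi)$ being $2$-colorable.

The digraph $D(\Phi)-\{u,z\}$ has a topological ordering: list the clause paths
of type (i), then the literals, then the clause paths of type (ii). In
$D(\Phi)$, comparison vertices have degree $4$ and literals have degree at most
$2+2+1=5$.

Obtain $D$ by adding $k-2$ vertices, each joined by digons to all other
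vertices, and let $F$ consist of these together with $u$ and $z$. Each added
vertex needs a color of its own, so $D$ is $k$-colorable if and only if
$D(\Phi)$ is $2$-colorable. Degrees outside $F$ are at most $5+2(k-2)=2k+1$.
\end{proof}

\section{Bounded Feedback Arc Set and Bounded Degree}\label{sec:fas}

Only the vertices of $F$ have large degree. Following~\cite{HLM}, we stretch
each of them into a path that is forced to be monochromatic, and spread its arcs
along that path.

\begin{theorem}\label{thm:fas}
For every $k\ge2$, $k$-\textsc{Digraph Coloring} is NP-hard on digraphs that
simultaneously have a feedback vertex set of size $k$, a feedback arc set of
size $k^2$, and maximum degree at most $4k-1$. An algorithm with running time
$2^{o(N)}$ on such digraphs with $N$ vertices would contradict the ETH.
\end{theorem}

\begin{proof}
Take $D$ and $F=\{v_1,\dots,v_k\}$ from Theorem~\ref{thm:fvs}, and let
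$y_1,\dots,y_M$ be a topological ordering of $R=D-F$. We build a digraph $D'$
with the required properties and $k+(2k+1)M$ vertices that is $k$-colorable if
and only if $D$ is. Both claims then follow.

Start with the clique $F$, and view each $v_i$ as a one-vertex path $P_i$. To
\emph{extend} $P_i$, create a vertex $w$ and add the arcs
\[
 \mathrm{last}(P_j)\to w\to\mathrm{first}(P_j)\qquad\text{for all }j\ne i.
\]
Then attach $w$ to $P_i$ by one arc, either as its new first vertex (a
\emph{front} vertex) or as its new last vertex (a \emph{back} vertex). A
\emph{round} extends $P_1,\dots,P_k$ at the front, in this order, and then
$P_k,\dots,P_1$ at the back. Perform $M$ rounds and add $R$. Finally, replace
each arc $v_i\to y_\ell$ of $D$ by an arc to $y_\ell$ from the $\ell$-th vertex
after $v_i$ on $P_i$. Likewise, replace each arc $y_\ell\to v_i$ by an arc from
$y_\ell$ to the $\ell$-th vertex before $v_i$.

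\medskip\noindent\textbf{Colorings.}
In a proper $k$-coloring of $D$ or $D'$ we may assume that $v_i$ has color $i$.
A vertex that extends $P_i$ closes a cycle with every other path $P_j$. By
induction on the extensions, all of $P_i$ therefore has color $i$ in $D'$.

Now fix a coloring of $R$, and extend it to $D$ and $D'$ in this way. A cycle of
color $i$ in $D$ passes through $v_i$, and becomes one in $D'$ when we replace
$v_i$ by a subpath of $P_i$. Conversely, a cycle of color $i$ in $D'$ is not
contained in the induced path $P_i$. Contracting $P_i$ turns it into a closed
walk of positive length and color $i$ in $D$. So the two colorings are both
proper or both improper.

\medskip\noindent\textbf{Feedback sets.}
List $F$, then the back vertices from oldest to newest, then $y_1,\dots,y_M$,
then the front vertices from newest to oldest. When a vertex is created, it
receives arcs only from $F$ and older back vertices, and sends arcs only to $F$
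and older front vertices. Arcs enter $R$ only from back vertices and leave it
only to front vertices. Thus every backward arc has its head in $F$, and $F$ is
a feedback vertex set.

There are $\binom k2$ backward arcs inside $F$. The vertex $v_i$ is first on its
path for the first $i$ extensions, so exactly $i$ arcs enter it from outside
$F$. The backward arcs therefore form a feedback arc set of size
$\binom k2+\sum_{i=1}^k i=k^2$.

\medskip\noindent\textbf{Degrees.}
An extension adds one arc at each of the $2k$ path ends, except at the opposite
end of the path being extended. A new vertex thus starts with $2k-1$ arcs. It
remains an end for at most $2k$ further extensions, a full period of the
schedule, and so gains at most $2k-1$ more. At most one arc joins it to $R$,
for a total of at most $4k-1$.

The vertex $v_i$ has $2k-2$ arcs inside $F$ and gains $i$ as a first vertex. It
is a last vertex for $2k-i+1$ extensions, one of which extends $P_i$ at the
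front, so it gains $2k-i$ more. Its degree is $4k-2$. The vertices of $R$ keep
their degrees, which are at most $2k+1\le4k-1$.
\end{proof}

\section{Treewidth}\label{sec:tw}

We now turn to the main theorem. The encoding of Section~\ref{sec:fvs} stores
one bit in the position of each element. Replacing $z$ by about $\sqrt n$
markers lets each element store about $\frac12\log n$ bits, so that
$O(n/\log n)$ elements suffice.

\begin{theorem}\label{thm:td}
From a \textsc{3-SAT} formula $\phi$ with $n\ge2$ variables one can compute in
polynomial time a digraph $D$ and a set $S$ of $O(n/\log n)$ vertices such that
$D$ is $2$-colorable if and only if $\phi$ is satisfiable, and every component
of $D-S$ is a path on at most six vertices.
\end{theorem}

\begin{proof}
By repeating literals, assume that each of the $m$ clauses has exactly three.
Let $d=\lceil\frac12\log n\rceil$ and $q=2^d\le2\sqrt n$. Split the variables
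into $g=\lceil n/d\rceil$ groups $X_1,\dots,X_g$ of size $d$, padding the last
with dummy variables. Number the assignments to each group from $1$ to $q$.

Let $W$ consist of \emph{markers} $p_0,\dots,p_q$ and \emph{tokens}
$t_1,\dots,t_g$. Placing $t_i$ between $p_{j-1}$ and $p_j$ will mean that $X_i$
receives assignment $j$. Accordingly, for $i\in[g]$ and $j\in[q]$ put
\[
 A(i,j)=(t_i<p_{j-1})\lor(p_j<t_i).
\]
This disjunction is false exactly when $p_{j-1}\prec t_i\prec p_j$.

The formula $\Phi$ contains the unit clauses $(p_0<t_i)$ and $(t_i<p_q)$ for all
$i\in[g]$. In addition, consider each clause $\ell_1\lor\ell_2\lor\ell_3$ of
$\phi$, and let $X_{i_h}$ be the group containing the variable of $\ell_h$. For
every triple $(j_1,j_2,j_3)\in[q]^3$ such that assignment $j_h$ to $X_{i_h}$
makes $\ell_h$ false for $h=1,2,3$, include the clause
\begin{equation}\label{eq:clause}
 A(i_1,j_1)\lor A(i_2,j_2)\lor A(i_3,j_3).
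\end{equation}
The indices $i_1,i_2,i_3$ need not be distinct.

Suppose that $\phi$ is satisfied by giving each $X_i$ assignment $\alpha_i$.
Order the markers by index and put $t_i$ between $p_{\alpha_i-1}$ and
$p_{\alpha_i}$. The unit clauses hold, and $A(i,j)$ holds whenever
$j\ne\alpha_i$. For each clause~\eqref{eq:clause}, some $\ell_h$ is true, so
$j_h\ne\alpha_{i_h}$ and the clause holds.

Conversely, suppose that $\prec$ satisfies $\Phi$. Let $\alpha_i$ be the least
$j$ with $t_i\prec p_j$. By the unit clauses it exists and is at least $1$. Then
$p_{\alpha_i-1}\prec t_i\prec p_{\alpha_i}$, so $A(i,\alpha_i)$ is false. Give
each $X_i$ assignment $\alpha_i$. If this falsified a clause of $\phi$, then
$\Phi$ would contain the clause~\eqref{eq:clause} with $j_h=\alpha_{i_h}$ for
$h=1,2,3$, and that clause is false. Hence $\phi$ is satisfied.

Take $D=D(\Phi)$ and $S=W\cup\{u\}$. By Lemma~\ref{lem:gadget}, $D$ is
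$2$-colorable if and only if $\phi$ is satisfiable. The formula $\Phi$ has at
most $2g+mq^3=O(n+mn^{3/2})$ clauses, so $D$ is built in polynomial time.
Finally, $|S|=g+q+2=O(n/\log n)$, and the components of $D-S$ are the clause
paths, which have at most six vertices.
\end{proof}

\begin{corollary}\label{cor:td}
If $2$-colorability of $N$-vertex digraphs of treedepth $\td$ can be decided in
time $\td^{o(\td)}N^{O(1)}$, then \textsc{3-SAT} can be solved in time
$2^{o(n)}(n+m)^{O(1)}$, and so the ETH is false.
\end{corollary}

\begin{proof}
The digraph of Theorem~\ref{thm:td} has $N=(n+m)^{O(1)}$ vertices and treedepth
at most $|S|+6=O(n/\log n)$. Hence $\td^{o(\td)}\le 2^{o(n)}$.
\end{proof}

The same proof works for any parameter bounded by $|S|+6$ on these instances.
Examples are the treewidth, the feedback vertex set number, and the vertex
integrity of the underlying graph; the last is the minimum, over all vertex sets
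$X$, of $|X|$ plus the size of a largest component left after deleting $X$. The
result also extends to every fixed $k\ge2$: add to $D$ and to $S$ another $k-2$
vertices joined by digons to everything.

\section{Conclusions}

Two-coloring a digraph can express disjunctions of comparisons at the cost of
one vertex per comparison. This accounts both for the hardness of the problem at
DFVS $2$ and for the factorial in its dependence on treewidth. Since the
reduction of Theorem~\ref{thm:td} is polynomial, it is informative whatever the
true complexity of \textsc{3-SAT} turns out to be: for any nondecreasing $f$, a
running time of $f(\td)N^{O(1)}$ for $2$-colorability gives time
$f(O(n/\log n))(n+m)^{O(1)}$ for \textsc{3-SAT}.

We have not answered two questions raised in~\cite{HLM}. One is the complexity
of the problem for DFVS $k$ and maximum degree $4k-2$. The other is whether
Corollary~\ref{cor:td} holds for vertex cover, which amounts to replacing the
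paths on six vertices in Theorem~\ref{thm:td} by isolated vertices.

\end{document}
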